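# Exact Minimax Rules for Sequential Change Detection under a Deadline

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential change detection is studied when an alarm counts as a detection only if it comes within $N$ observations of the unknown change point. The worst-case probability of missing this deadline is to be minimized. The Shewhart rule is known to be minimax for $N=1$, and the case $N\ge2$ has remained open. Exact, non-asymptotic solutions are obtained here for every $N$, and for every bounded random deadline, in three standard formulations. Under a bound on the local conditional probability of false alarm, the optimal Pollak-type miss probability is the value of a linear program. It is attained by comparing a moving likelihood ratio with a threshold that depends on the latest $N-1$ observations. Under a bound on the average run length, and for continuous likelihood ratios, the Lorden-type and Pollak-type problems each have a unique solution, which is identified. As a corollary, the finite moving average rule is not minimax for a Gaussian mean shift when $N\ge2$.

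## I. Introduction

Procedures that monitor a data stream for a change in distribution originate with Shewhart [1] and Page [2], and their classical theory ranks them by expected delay [3]–[5]. In many applications, however, a late alarm has no value. A navigation system must report a fault within a prescribed time-to-alert, and a short-lived signal must be caught before it disappears [6]–[8]. The relevant quantity is then the probability that the alarm misses a deadline of $N$ observations after the change. This problem is called *transient*, *reliable*, or *probability-maximizing* change detection.

The criterion was introduced in a Bayesian setting by Bojdecki [9]. Moustakides [10] formulated its Lorden-type and Pollak-type minimax versions, for general $N$, under a constraint on the average run length (ARL) to false alarm. For $N=1$ both are solved by the Shewhart rule [10], [11]. For a geometrically distributed deadline, a modified CuSum rule was obtained in [7] under a Lorden-type criterion.

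For a fixed deadline $N\ge2$, the usual choice is the finite moving average (FMA) rule, which stops when the likelihood ratio of the last $N$ observations exceeds a constant. It arises in [6] by optimizing within a class of truncated sequential tests. Sokolov, Spivak and Tartakovsky [8] argued that false alarms are best controlled through their local conditional probability. They posed the resulting minimax problem for an arbitrary distribution of the deadline [8, eq. (14)], and compared several candidate rules numerically.

The closest earlier work is by Tajer and Heydari [12]. They maximize exactly a survival-weighted *average* of the detection probabilities over change points, using a truncated Shiryaev–Roberts statistic with a state-dependent boundary. For the two *worst-case* criteria with $N\ge2$, they obtain a bound whose attainment they explicitly do not claim, and asymptotic optimality for a growing window. To our knowledge, no exactly minimax rule was known for a fixed $N\ge2$ in the formulations of [8] or [10].

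Our starting point is an idea that Warner and Fellouris [13] used for a different purpose, the control of misidentification by the min-CuSum. To handle all change points at once, they compare the law of a statistic *given that there has been no false alarm* with its unconditional law, using a monotonicity result of Pollak and Siegmund [14]. We use this comparison in two ways.

Our first contribution is the solution of the problem of [8] for every bounded deadline. Here we sharpen the comparison into a linear inequality that characterizes the conditional laws a rule can maintain over time. The minimax problem then becomes a linear program. The same argument covers finitely many post-change alternatives.

Our second contribution is the solution of both problems of [10], for every $N$ and every ARL level, when the likelihood ratio is continuous. In the Lorden-type problem, each candidate change point receives a data-dependent weight, determined by one Bellman equation. In the Pollak-type problem the weights are deterministic, and the inequality of [13] provides the time-uniform bound needed to reach an infinite horizon.

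Several other ingredients have precedents. Starting a rule from a quasi-stationary law is due to Pollak [4]. Linear programs over occupation measures go back to [15], and a linear formulation of Pollak's expected-delay problem appears in [16]. Data-dependent weights on change points appear in [5], [17], and the use of Lagrange multipliers as state variables in [18].

Section II states the three problems. Section III introduces the rules and the role of conditioning on no false alarm. Section IV contains the results, Section V works out an example, and Section VI concludes. Longer proofs are in Appendixes A–D.

We write $x^+=\max\{x,0\}$, $x\wedge y=\min\{x,y\}$, and $\mathbb E[\xi;B]=\mathbb E[\xi\,\mathbb 1(B)]$. The $\ell^1$ norm on $\mathbb R^N$ is $|\cdot|$.

## II. Problem Statement

Let $X_1,X_2,\dots$ be independent random elements of a Polish space $\mathbb S$. Let $f$ and $g$ be distinct densities with respect to a $\sigma$-finite measure $\lambda$, positive on the same set. Under $\mathbb P$ there is no change, and every $X_n$ has density $f$. Under $\mathbb P_\nu$, $\nu\ge0$, the density is $f$ for $n\le\nu$ and $g$ for $n>\nu$. The symbol $\mathbb E$ always refers to $\mathbb P$. We set
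$$\Lambda_n=\frac gf(X_n),\qquad L_n^{(k)}=\Lambda_{n-k+1}\cdots\Lambda_n .$$

To allow randomization, let $U_0,U_1,\dots$ be iid uniform variables independent of the data, and let $\mathcal F_n=\sigma(U_0,\dots,U_n,X_1,\dots,X_n)$. A *rule* is an $\{\mathcal F_n\}$-stopping time $T\ge1$. We write $u_n=\mathbb P(T>n)$.

The deadline has distribution $\pi=(\pi_1,\dots,\pi_N)$, with $\pi_N>0$. We denote by $k_0$ the smallest $k$ with $\pi_k>0$. The conditional probability of missing a change at $\nu$ is
$$q_\nu=q_\nu(T)\equiv\sum_{k=1}^N\pi_k\,\mathbb P_\nu(T>\nu+k\mid\mathcal F_\nu)=\sum_{k=1}^N\pi_k\,\mathbb E\big[L^{(k)}_{\nu+k}\mathbb 1(T>\nu+k)\mid\mathcal F_\nu\big].\tag{1}$$
It satisfies $0\le q_\nu\le\mathbb 1(T>\nu)$. The Pollak-type and Lorden-type criteria are
$$\mathcal J_P(T)=\sup_{\nu:\,u_\nu>0}\frac{\mathbb E[q_\nu]}{u_\nu},\qquad \mathcal J_L(T)=\sup_{\nu\ge0}\ \operatorname{ess\,sup}\ q_\nu,$$
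so that $\mathcal J_P\le\mathcal J_L$.

For $\alpha\in(0,1)$, an integer $m\ge1$, and $\gamma>1$, we consider the classes
$$\mathcal C(\alpha,m)=\{T:\ \mathbb P(T\le n+m\mid T>n)\le\alpha\ \ \forall n\ge0\},\qquad \mathcal D(\gamma)=\{T:\ \mathbb E[T]\ge\gamma\}.$$
Our goal is to solve the following problems.

- **(P1)** Minimize $\mathcal J_P$ over $\mathcal C(\alpha,m)$.
- **(P2)** Minimize $\mathcal J_L$ over $\mathcal D(\gamma)$.
- **(P3)** Minimize $\mathcal J_P$ over $\mathcal D(\gamma)$.

Problem (P1) is [8, eq. (14)].

### A. The Fixed-Deadline Setup

When $\pi_N=1$, a miss is the event $\{T>\nu+N\}$. It does not matter whether the change persists after time $\nu+N$. In this setup, (P2) and (P3) are the problems of [10] and, for a single change, of [12]. The FMA rule with threshold $b>0$ is
$$\inf\{n\ge N:\ L_n^{(N)}\ge b\}.\tag{2}$$

### B. The Multichannel Setup

Suppose that the post-change density is one of $g_1,\dots,g_d$, each positive on the same set as $f$. This is the case when a change affects an unknown one of $d$ channels. We write $\mathcal J_{P,i}$ for the criterion under $g_i$, and the goal is to minimize $\max_i\mathcal J_{P,i}$ over $\mathcal C(\alpha,m)$.

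## III. Weighted Moving Likelihood Ratio Rules

### A. The Statistic

Give the change point $\nu$ a weight $Z_\nu\ge0$, where $\{Z_\nu\}$ is adapted and bounded, and set
$$R_n=\sum_{k=1}^{N\wedge n}\pi_kZ_{n-k}L_n^{(k)},\qquad n\ge1 .$$
By (1) and Tonelli's theorem, every rule satisfies
$$\sum_{n\ge1}\mathbb E[R_n;T>n]=\sum_{\nu\ge0}\mathbb E[Z_\nu q_\nu].\tag{3}$$
Thus $R_n$ is the cost of not stopping at time $n$. A change point contributes to this cost only when one of its possible deadlines expires.

The statistic can be computed recursively. Let $\mathsf S(y_1,\dots,y_N)=(y_2,\dots,y_N,0)$ and $Y_0=0\in\mathbb R_+^N$. Then
$$R_{n+1}=\Lambda_{n+1}(Y_n+Z_n\pi)_1,\qquad Y_{n+1}=\Lambda_{n+1}\,\mathsf S(Y_n+Z_n\pi).\tag{4}$$
The $j$th coordinate of $Y_n$ is $\sum_{k=1}^{(N-j)\wedge n}\pi_{j+k}Z_{n-k}L_n^{(k)}$. It records the cost that is due to expire $j$ steps later. The larger these pending costs are, the lower the threshold for $R_n$ should be.

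Let $\mathcal W$ be the set of bounded functions $W:\mathbb R_+^N\to[0,\infty)$ that are non-increasing in each coordinate and satisfy $|W(y)-W(y')|\le|y-y'|$. Define
$$\mathcal KW(y)=\mathbb E\big[(W(\Lambda_1\mathsf Sy)-\Lambda_1y_1)^+\big].$$
The operator $\mathcal K$ is monotone and, since $\mathbb E[\Lambda_1]=1$, it maps $\mathcal W$ into itself.

### B. Conditioning on No False Alarm

We need two comparisons between conditional and unconditional laws. The first has the form used in [13]. If $\xi$ is an integrable, non-decreasing function of $\Lambda_1,\dots,\Lambda_n$, and $\mathbb 1(T>n)$ is a non-increasing function of the same variables, then
$$\mathbb E[\xi\mid T>n]\le\mathbb E[\xi]\qquad\text{whenever }u_n>0.\tag{5}$$
This is Harris's inequality for independent variables [19].

The second needs no monotonicity. Let $\mathbf X_n=(X_{n-N+1},\dots,X_n)$, let $\mu$ be its law under $\mathbb P$, and write $\langle\varphi,\psi\rangle=\int\varphi\psi\,d\mu$. Define
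$$\mathsf P\varphi(x)=\int\varphi(x_2,\dots,x_N,w)f(w)\lambda(dw),\qquad \mathsf Q\varphi(x)=\int\varphi(w,x_1,\dots,x_{N-1})f(w)\lambda(dw).$$
Then $\langle\psi,\mathsf P\varphi\rangle=\langle\mathsf Q\psi,\varphi\rangle$, and $\mathsf P^N\varphi=\mathsf Q^N\varphi=\langle1,\varphi\rangle$.

If $p_n$ is the $\mu$-density of $\mathbb P(T>n,\mathbf X_n\in\cdot)$, then $p_{n+1}\le\mathsf Qp_n$, because stopping only removes mass. Suppose that a rule survives each step with probability $\rho$ and keeps the conditional density of $\mathbf X_n$ equal to $h$. Then $h$ must belong to
$$\mathcal H=\{h\ge0:\ \langle h,1\rangle=1,\ \ \rho h\le\mathsf Qh\ \ \mu\text{-a.e.}\}.$$
Iterating the inequality gives $h\le\rho^{-N}$. So the conditional law is at most $\rho^{-N}$ times the unconditional one.

Conversely, every $h\in\mathcal H$ is maintained by a rule, which we call $T_h$. Use $U_0$ to draw a fictitious window $\mathbf X_0$ from $h\,d\mu$. At each time $n\ge1$, continue with probability $\rho h(\mathbf X_n)/\mathsf Qh(\mathbf X_n)$, with $0/0=0$. By induction,
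$$\mathbb P(T_h>n,\ \mathbf X_n\in dx)=\rho^nh(x)\,\mu(dx),\qquad n\ge0.\tag{6}$$

## IV. Main Results

We begin with (P1). Set $\rho=(1-\alpha)^{1/m}$ and
$$L(x)=\sum_{k=1}^N\pi_k\rho^k\prod_{j=N-k+1}^N\frac gf(x_j),\qquad c=\inf_{h\in\mathcal H}\langle h,L\rangle.\tag{7}$$

**Theorem 1.** Let $f,g,\pi,\alpha,m$ be arbitrary.

(i) The infimum in (7) is attained. Moreover, $c$ is the largest number for which the iteration
$$V_0=0,\qquad V_{j+1}=(c-L+\rho^{-1}\mathsf PV_j)^+\tag{8}$$
is uniformly bounded. Let $V$ be its limit, and set $A=c+\rho^{-1}\mathsf PV$.

(ii) Every $T\in\mathcal C(\alpha,m)$ satisfies $\mathcal J_P(T)\ge c$.

(iii) If $h$ attains (7), then $T_h\in\mathcal C(\alpha,m)$ and $\mathbb E[q_\nu(T_h)]=c\,\mathbb P(T_h>\nu)$ for every $\nu$. Hence $T_h$ solves (P1).

(iv) Almost surely, this rule continues when $L(\mathbf X_n)<A(\mathbf X_n)$ and stops when $L(\mathbf X_n)>A(\mathbf X_n)$. If $\Lambda_1$ has no atoms, then
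$$T_h=\inf\{n\ge1:\ L(\mathbf X_n)\ge A(\mathbf X_n)\}.$$

*Proof:* Appendix A. ∎

The threshold $A(x)$ does not depend on $x_1$. For $N=1$ it is constant, and we recover the Shewhart rule. For a fixed deadline $N\ge2$, the optimal rule uses the FMA statistic with a threshold that adapts to the latest $N-1$ observations.

We turn to the ARL constraint. It is convenient to fix the miss probability $\beta\in(0,1)$ first and to maximize the ARL:
$$\Gamma_L(\beta)=\sup\{\mathbb E[T]:\mathcal J_L(T)\le\beta\},\qquad\Gamma_P(\beta)=\sup\{\mathbb E[T]:\mathcal J_P(T)\le\beta\}.$$

**Theorem 2.** Suppose that $\Lambda_1$ has no atoms.

(i) Iterating the right-hand side of
$$W(y)=\min_{z\ge0}\{1+\beta z+\mathcal KW(y+z\pi)\},\tag{9}$$
starting from the zero function, gives a sequence that increases to a solution $W\in\mathcal W$.

(ii) Let $\zeta(y)$ be the smallest minimizer in (9), and use $Z_n=\zeta(Y_n)$ in (4). Then
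$$T_L=\inf\{n\ge1:\ R_n\ge W(Y_n)\}$$
satisfies $\mathcal J_L(T_L)\le\beta$ and $\mathbb E[T_L]=W(0)=\Gamma_L(\beta)$. Every rule that attains $\Gamma_L(\beta)$ equals $T_L$ almost surely.

*Proof:* Appendix C. ∎

For the Pollak-type criterion, call a deterministic sequence $(z_n,W_n)_{n\ge0}$ *admissible* if $z_n\ge0$, $W_n\in\mathcal W$, $\sup_nW_n(0)<\infty$, and
$$W_n(y)=1+\beta z_n+\mathcal KW_{n+1}(y+z_n\pi)\qquad\text{for all }n,\,y.\tag{10}$$
The weights are then bounded, since $\beta z_n\le W_n(0)$.

**Theorem 3.** Suppose that $\Lambda_1$ has no atoms. Suppose also that either the deadline is fixed, or $\mathbb P(\Lambda_1<\eta)>0$ for every $\eta>0$.

(i) $\Gamma_P(\beta)$ is the minimum of $W_0(0)$ over admissible sequences. A minimizer is obtained as a subsequential limit of solutions of finite-dimensional convex programs.

(ii) Take any minimizer, and use $Z_n=z_n$ in (4). Then
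$$T_P=\inf\{n\ge1:\ R_n\ge W_n(Y_n)\}$$
satisfies $\mathcal J_P(T_P)\le\beta$ and $\mathbb E[T_P]=\Gamma_P(\beta)$. Every rule that attains $\Gamma_P(\beta)$ equals $T_P$ almost surely.

*Proof:* Appendix C. ∎

### A. A Prescribed Average Run Length

If $\gamma\le k_0$, the constant rule $T\equiv k_0$ never misses and solves (P2) and (P3). The next result covers all other levels.

**Corollary 1.** Let $(\mathcal J,\Gamma,T^*)$ stand for $(\mathcal J_L,\Gamma_L,T_L)$ or $(\mathcal J_P,\Gamma_P,T_P)$, under the assumptions of the corresponding theorem. For every $\gamma>k_0$ there is a unique $\beta\in(0,1)$ with $\Gamma(\beta)=\gamma$. For this $\beta$, the rule $T^*$ is the almost surely unique minimizer of $\mathcal J$ over $\mathcal D(\gamma)$, and $\mathcal J(T^*)=\beta$.

*Proof:* We show that $\Gamma$ is a continuous, strictly increasing map of $(0,1)$ onto $(k_0,\infty)$. All the claims then follow from Theorems 2 and 3. Let $\tau_\theta$ be a geometric time with $\mathbb P(\tau_\theta>n)=\theta^n$, independent of the data and of any other randomization.

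*Continuity.* Let $\beta_1<\beta_2\le\beta_0<1$ and $\theta=\beta_1/\beta_2$. If $\mathcal J(T)\le\beta_2$, then $\mathcal J(T\wedge\tau_\theta)\le\beta_1$. Let $C$ be the constant of Lemma 3 in Appendix B for the level $\beta_0$. Then
$$\mathbb E[T]-\mathbb E[T\wedge\tau_\theta]\le(1-\theta)\sum_nnu_n=(1-\theta)\sum_{j\ge1}\sum_{n\ge j}u_n\le(1-\theta)C^2 .$$
So $0\le\Gamma(\beta_2)-\Gamma(\beta_1)\le(1-\beta_1/\beta_2)C^2$.

*Range.* The rules $\tau_\beta$ and $T\equiv k_0$ show that $\Gamma(\beta)\ge\max\{1/(1-\beta),k_0\}$. If $\mathcal J(T)\le\beta\le\beta_0$, then $\mathbb E[T]\le k_0+Cu_{k_0}$ and $\mathbb P_0(T>k_0)\le\beta/\pi_{k_0}$. Since $\mathbb P\ll\mathbb P_0$ on $\mathcal F_{k_0}$, it follows that $u_{k_0}\to0$ as $\beta\to0$, uniformly in $T$. Thus $\Gamma(0+)=k_0$.

*Strict monotonicity.* Suppose that $\Gamma(\beta_1)=\Gamma(\beta)$ with $\beta_1<\beta$. By uniqueness, the optimal rule $T^*$ at level $\beta$ then has $\mathcal J(T^*)\le\beta_1$. Identity (18) of Appendix B forces $Z_\nu=0$ almost surely on $\{T^*>\nu\}$, for every $\nu$. Hence $R_n=0$ on $\{T^*\ge n\}$, while the threshold is at least 1. So $T^*=\infty$, which contradicts Lemma 3. ∎

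### B. The Multichannel Setup

Let $L_i$ be the function in (7) with $g_i$ in place of $g$.

**Corollary 2.** We have
$$\min_{T\in\mathcal C(\alpha,m)}\max_i\mathcal J_{P,i}(T)=\min_{h\in\mathcal H}\max_i\langle h,L_i\rangle .$$
There is a probability vector $(w_i)$ such that the minimum is attained by a rule $T_h$ that continues when $L<A$ and stops when $L>A$. Here $L=\sum_iw_iL_i$, and $A$ is built from this $L$ as in Theorem 1.

*Proof:* A function on a product of two compact convex sets that is affine and continuous in each argument has a saddle point [20]. By Lemma 1(a) in Appendix A, this applies to $(h,w)\mapsto\sum_iw_i\langle h,L_i\rangle$. Let $(h,w)$ be a saddle point and $c$ its value.

Then $h$ minimizes $\langle\cdot,L\rangle$, and (6) gives $\mathcal J_{P,i}(T_h)=\langle h,L_i\rangle\le c$ for every $i$. The form of $T_h$ follows from Lemma 1(c). For the converse, average (14) over $i$ with weights $w_i$. This gives (15) with $\max_i\mathcal J_{P,i}(T)$ in place of $\mathcal J_P(T)$, so this maximum is at least $c$. ∎

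### C. The Finite Moving Average Rule

**Corollary 3.** Let the deadline be fixed, with $N\ge2$. Suppose that $\Lambda_1$ has no atoms and gives positive probability to every open subinterval of $(0,\infty)$, as it does for a Gaussian mean shift. Let $b>0$.

(i) Consider a rule that, from some deterministic time onward, stops exactly when $L_n^{(N)}\ge b$. Whatever it does before that time, it does not solve (P1).

(ii) The FMA rule (2) solves neither (P2) nor (P3), for any $\gamma>N$.

*Proof:* Appendix D. ∎

Part (i) includes the FMA rule with adjusted initial thresholds proposed in [8].

## V. An Example

Let the observations be Bernoulli, with success probability $p$ before the change and $r>p$ after it. Let the deadline be fixed at $N=2$. Suppose that
$$t\equiv\frac{\rho(\rho-1+p)}{p(1-p)}\in[0,1].$$
We claim that the value of (P1) is
$$c=(1-r)^2+\frac{r(1-r)}{p(1-p)}\big(\rho^2-(1-p)^2\big).\tag{11}$$

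For $h\in\mathcal H$, the function $\varphi=\rho^2h$ takes values in $[0,1]$ and has mean $\rho^2$. The objective $\langle h,L\rangle$ is the mean of $\varphi$ times the likelihood ratio of the window. This ratio is smallest at $00$, and is at least $r(1-r)/(p(1-p))$ elsewhere. Hence $\langle h,L\rangle$ is at least (11).

Now take $\varphi(00)=1$, $\varphi(01)=t$, $\varphi(10)=(1-p)t/\rho$ and $\varphi(11)=0$. Then $\mathsf Q\varphi=\rho$ when $x_1=0$, and $\mathsf Q\varphi=(1-p)t$ when $x_1=1$. So $\rho^{-2}\varphi\in\mathcal H$, and it attains (11).

The minimax rule stops at $11$, stops at $01$ with probability $1-t$, and never stops at $00$ or $10$. The windows $01$ and $10$ have the same likelihood ratio but are treated differently, because only the first leaves a costly hypothesis pending.

For $p=0.1$, $r=0.8$, $m=1$ and $\alpha=0.05$, formula (11) gives $c\approx0.204$. The FMA rule (2), even with randomization at its threshold, can stop at time 2 with probability at most $0.05$ under $\mathbb P$. By the Neyman–Pearson lemma, it misses a change at $\nu=0$ with probability at least $0.04+0.32\cdot\frac79\approx0.289$.

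## VI. Conclusion

We have obtained exactly minimax rules for detection under a deadline of any length, in three formulations. Each rule compares a weighted moving likelihood ratio with a threshold that depends on the pending evidence. The weights are geometric in the lag for (P1), data-dependent for (P2), and deterministic but time-varying for (P3).

In general these rules are specified by equations in $N-1$ variables rather than in closed form, so their efficient computation for large $N$ deserves study. We have not treated the Lorden-type criterion under the local conditional constraint, the unconditional local constraint of [6], unbounded deadlines, or likelihood ratios with atoms in (P2) and (P3).

## Appendix A: Proof of Theorem 1

In the next two lemmas, $L\ge0$ is an arbitrary $\mu$-integrable function and $c=\inf_{\mathcal H}\langle h,L\rangle$.

**Lemma 1.**

(a) $\mathcal H$ is convex and weakly compact in $L^2(\mu)$, and $h\mapsto\langle h,L\rangle$ is weakly continuous on it.

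(b) The iterates (8) increase to a bounded function $V$, and $V=(A-L)^+$, where $A=c+\rho^{-1}\mathsf PV$. If $c$ is replaced by a larger number, the iterates are unbounded.

(c) If $h$ is a minimizer, then $\mu$-a.e., $h=0$ on $\{L>A\}$ and $\rho h=\mathsf Qh$ on $\{L<A\}$.

*Proof:* (a) The set $\mathcal H$ contains the constant 1, is convex, and is bounded by $\rho^{-N}$. It is closed because $\mathsf Q$ is a contraction of $L^2(\mu)$. Hence it is weakly compact. On $\mathcal H$, the map $\langle\cdot,L\rangle$ is the uniform limit of the weakly continuous maps $\langle\cdot,L\wedge K\rangle$ as $K\to\infty$.

(b) By induction, the iterates increase and each is bounded. Fix $J\ge1$, and define
$$\varphi_0=\mathbb 1(V_J>0),\qquad\varphi_j=\mathbb 1(V_{J-j}>0)\,\mathsf Q\varphi_{j-1},\quad1\le j\le J.$$
Since $\varphi_j$ vanishes where $V_{J-j}=0$, for $j<J$ we have
$$\langle\varphi_j,V_{J-j}\rangle=\langle\varphi_j,c-L\rangle+\rho^{-1}\langle\varphi_{j+1},V_{J-j-1}\rangle .$$
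Therefore $\langle1,V_J\rangle=\langle\varphi,c-L\rangle$, where $\varphi=\sum_{j<J}\rho^{-j}\varphi_j$.

Because $\varphi_0\le1$ and $\varphi_j\le\mathsf Q\varphi_{j-1}$, we have $\rho\varphi\le\rho+\mathsf Q\varphi$. With $t=\rho/(1-\rho)$, this reads $\rho(\varphi+t)\le\mathsf Q(\varphi+t)$. So $\varphi+t$ is a positive multiple of an element of $\mathcal H$, and $\langle\varphi+t,L-c\rangle\ge0$. It follows that
$$\langle1,V_J\rangle\le t\,\langle1,L\rangle .$$
Also $V_J\le c+\rho^{-1}\mathsf PV_J$. Applying this $N$ times gives $V_J\le\rho^{-N}(Nc+t\langle1,L\rangle)$ everywhere. The equation for $V$ follows by monotone convergence.

Suppose that the iterates for some $c'$ are bounded, with limit $V'$. Then $V'\ge c'-L+\rho^{-1}\mathsf PV'$. Integrating against a minimizer $h$, and using $\mathsf Qh\ge\rho h$, gives $\langle h,V'\rangle\ge c'-c+\langle h,V'\rangle$. So $c'\le c$.

(c) Integrate $V=A-L+(L-A)^+$ against $h$. Since $\langle h,L\rangle=c$, we obtain
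$$0=\langle\rho^{-1}\mathsf Qh-h,V\rangle+\langle h,(L-A)^+\rangle .$$
Both integrands are non-negative, so both vanish almost everywhere. ∎

For a rule $T$ and $n\ge N$, define
$$e_n=\mathbb E[(L-A)^+(\mathbf X_n);T>n]+\mathbb E[(A-L)^+(\mathbf X_n);T=n]\ge0.\tag{12}$$

**Lemma 2.** For every rule $T$ and every $M\ge N$,
$$\sum_{n=N}^M\rho^{-n}\big(e_n+cu_n-\mathbb E[L(\mathbf X_n);T>n]\big)\le\rho^{-N}\sup V.\tag{13}$$

*Proof:* Let $v_n=\mathbb E[V(\mathbf X_n);T\ge n]$. Splitting according to $T=n$ or $T>n$ gives
$$v_n=e_n+\mathbb E[(A-L)(\mathbf X_n);T>n].$$
As $X_{n+1}$ is independent of $\mathcal F_n$, we have $\mathbb E[A(\mathbf X_n);T>n]=cu_n+\rho^{-1}v_{n+1}$. Hence the $n$th term of (13) equals $\rho^{-n}v_n-\rho^{-n-1}v_{n+1}$, and the sum telescopes. ∎

*Proof of Theorem 1:* Part (i) is contained in Lemma 1.

(ii) Let $T\in\mathcal C(\alpha,m)$. Then $u_{jm}\ge\rho^{jm}$ for every $j$, so $G_M\equiv\sum_{n=0}^M\rho^{-n}u_n\to\infty$. For $n\ge N$,
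$$\mathbb E[L(\mathbf X_n);T>n]=\sum_k\pi_k\rho^k\,\mathbb P_{n-k}(T>n).$$
Collecting the terms with the same $\nu=n-k$ gives
$$\sum_{n=N}^M\rho^{-n}\mathbb E[L(\mathbf X_n);T>n]\le\sum_{\nu=0}^M\rho^{-\nu}\mathbb E[q_\nu]\le\mathcal J_P(T)\,G_M.\tag{14}$$
With (13), this yields
$$\sum_{n=N}^M\rho^{-n}e_n+\big(c-\mathcal J_P(T)\big)G_M\le\rho^{-N}\sup V+c\,G_{N-1}.\tag{15}$$
The right-hand side does not depend on $M$, so $\mathcal J_P(T)\ge c$.

(iii) By (6), $\mathbb P(T_h>n)=\rho^n$, so the false alarm constraint holds with equality. For $\nu\ge0$, the last $k$ coordinates of $\mathbf X_{\nu+k}$ are real observations. Hence (1) and (6) give $\mathbb E[q_\nu]=\rho^\nu\langle h,L\rangle=c\rho^\nu$.

(iv) On $\{T_h\ge n\}$, the window $\mathbf X_n$ has $\mu$-density $\rho^{n-1}\mathsf Qh$. The first claim thus follows from Lemma 1(c). For fixed $x_2,\dots,x_N$, the threshold $A$ is constant and $L$ is strictly increasing in $(g/f)(x_1)$. So $\mu(L=A)=0$ when $\Lambda_1$ has no atoms. ∎

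## Appendix B: Properties of Weighted Rules

We fix $\beta\in(0,1)$ in this appendix and the next.

**Lemma 3.** There are constants $\beta'>\beta$ and $K$ such that, for every rule and all $n\le M$,
$$\sum_{\nu=n}^M\mathbb E[q_\nu]\ge\beta'\sum_{\nu=n}^Mu_\nu-KNu_n.\tag{16}$$
Consequently, with $C=KN/(\beta'-\beta)$, every rule with $\mathcal J_P(T)\le\beta$ satisfies $\sum_{j\ge n}u_j\le Cu_n$ for all $n$. In particular, $\mathbb E[T]\le C$.

*Proof:* The variable $\Xi_\nu=\sum_k\pi_kL^{(k)}_{\nu+k}$ is independent of $\mathcal F_\nu$, has mean one, and has the same law for every $\nu$. Choose $K$ so that $\beta'\equiv\mathbb E[\Xi_0\wedge K]>\beta$. Then
$$\mathbb E[q_\nu]\ge\mathbb E[\Xi_\nu\wedge K;T>\nu+N]\ge\beta'u_\nu-K(u_\nu-u_{\nu+N}).$$
Summing over $\nu$ gives (16). The consequence follows from $\mathbb E[q_\nu]\le\beta u_\nu$. ∎

**Lemma 4.** Let $1\le M\le\infty$. Let $\{A_n\}$ be bounded and adapted, with $A_0$ deterministic, $A_M=0$ if $M<\infty$, and
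$$A_n=1+\beta Z_n+\mathbb E[(A_{n+1}-R_{n+1})^+\mid\mathcal F_n],\qquad0\le n<M.$$
Let $T\le M$ be a rule with $\mathbb E[T]<\infty$. Set $a_n=\mathbb E[A_n;T>n]$ and
$$s_n=\mathbb E[(R_n-A_n)^+;T>n]+\mathbb E[(A_n-R_n)^+;T=n].$$
Then, for $0\le n<M$,
$$a_n-a_{n+1}=u_n+\beta\,\mathbb E[Z_n;T>n]-\mathbb E[R_{n+1};T>n+1]+s_{n+1}.\tag{17}$$
Moreover,
$$A_0=\mathbb E[T]+\sum_{0\le\nu<M}\mathbb E\big[Z_\nu(\beta\mathbb 1(T>\nu)-q_\nu)\big]+\sum_{0\le n<M}s_{n+1}.\tag{18}$$

*Proof:* Integrate the recursion over $\{T>n\}$, and use
$$\mathbb E[(A_{n+1}-R_{n+1})^+;T\ge n+1]=s_{n+1}+\mathbb E[A_{n+1}-R_{n+1};T>n+1].$$
This gives (17). Now sum over $n$, use (3), and note that $a_n\to0$ when $M=\infty$. The series in (3) converge because $Z$ is bounded and $q_\nu\le\mathbb 1(T>\nu)$. ∎

The *threshold rule* $\inf\{n\ge1:R_n\ge A_n\}$ has $s_n=0$ for all $n$. If ties $R_n=A_n$ have probability zero, it is almost surely the only rule with this property.

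**Lemma 5.** Suppose that $\Lambda_1$ has no atoms, and let $W\in\mathcal W$ satisfy $W\ge1$. Then $\mathbb P(R_n=W(Y_n))=0$ for $n\ge1$, for any initial state $Y_0\in\mathbb R_+^N$ in (4).

*Proof:* Condition on $\mathcal F_{n-1}$, and let $y=Y_{n-1}+Z_{n-1}\pi$. The function $x\mapsto W(x\,\mathsf Sy)-xy_1$ is strictly decreasing if $y_1>0$, and is at least 1 if $y_1=0$. So at most one value of $\Lambda_n$ produces a tie. ∎

**Lemma 6.** Let $B_n,B_n',R_n,R_n'$, $0\le n\le J$, be integrable and adapted, with $R_0'=0$. For real $t$, set $A_J^t=B_J+tB_J'$ and
$$A_n^t=B_n+tB_n'+\mathbb E[(A^t_{n+1}-R_{n+1}-tR'_{n+1})^+\mid\mathcal F_n],\qquad n<J.$$
Suppose that $\mathbb P(A_n^0=R_n)=0$ for $1\le n\le J$. Let $T=\inf\{1\le n\le J:R_n\ge A_n^0\}$, with $\inf\emptyset=\infty$. Then
$$\frac{d}{dt}\mathbb E[A_0^t]\Big|_{t=0}=\sum_{n=0}^J\mathbb E[B_n'-R_n';T>n].$$

*Proof:* Suppose that $\xi^t=\xi+t\dot\xi+o(t)$ in $L^1$ and $\mathbb P(\xi=0)=0$. Then $(\xi^t)^+=\xi^++t\dot\xi\,\mathbb 1(\xi>0)+o(t)$ in $L^1$, by dominated convergence and the Lipschitz property of $x^+$. Backward induction now shows that each $A_n^t$ has an $L^1$-derivative $\dot A_n$ at $t=0$, with $\dot A_J=B_J'$ and
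$$\dot A_n=B_n'+\mathbb E[(\dot A_{n+1}-R'_{n+1})\mathbb 1(A^0_{n+1}>R_{n+1})\mid\mathcal F_n].$$
Expanding this recursion gives the claim. ∎

## Appendix C: Proofs of Theorems 2 and 3

For $M\ge1$ and $z\in\mathbb R_+^M$, set $W_M=0$ and define $W_{M-1},\dots,W_0\in\mathcal W$ by (10). Write $D_M(z)=W_0(0)$. Lemma 4 applies with $Z_n=z_n$ and $A_n=W_n(Y_n)$. It gives
$$D_M(z)=\max_{T\le M}\Big\{\mathbb E[T]+\sum_{\nu<M}z_\nu\big(\beta u_\nu-\mathbb E[q_\nu]\big)\Big\}.\tag{19}$$
Thus $D_M$ is convex. It is continuous by (10).

*Proof of Theorem 2:* (i) The right-hand side of (9) defines a monotone map of $\mathcal W$ into itself. So its iterates $W^{(M)}$, started from zero, increase. Let $\bar z=1/(\beta'-\beta)$, with $\beta'$ from Lemma 3. Choosing $z=\bar z$ at every step, and using (19) and (16), we get
$$W^{(M)}\le W^{(M)}(0)\le D_M(\bar z,\dots,\bar z)\le\bar zKN=C.$$
The iterates are 1-Lipschitz, so they converge locally uniformly to some $W\in\mathcal W$. Likewise $\mathcal KW^{(M)}\to\mathcal KW$ locally uniformly. All minimizers lie in $[0,C/\beta]$, so $W$ solves (9). The smallest minimizer $\zeta$ is bounded and lower semicontinuous, hence measurable.

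(ii) Let $T^y$ be the rule $T_L$ started from $Y_0=y$, and let $q(y)=\sum_k\pi_k\mathbb P_0(T^y>k)$. We claim that
$$q(y)\le\beta,\qquad\text{with equality if }\zeta(y)>0.\tag{20}$$

Take $t\ge-\zeta(y)$. Replace $Z_0$ by $Z_0+t$ in (4), keeping the random variables $Z_1,Z_2,\dots$ unchanged. The states and costs become
$$Y_n^t=Y_n+tL_n^{(n)}\mathsf S^n\pi\in\mathbb R_+^N,\qquad R_n+t\pi_nL_n^{(n)},\qquad1\le n\le N.$$
In particular, $Y_N^t=Y_N$. Apply Lemma 6 with the following choices:

- $J=N$, $B_n=1+\beta Z_n$ for $n<N$, and $B_N=W(Y_N)$;
- $B_0'=\beta$, and $B_n'=0$ for $n\ge1$;
- $R_n'=\pi_nL_n^{(n)}$ for $n\ge1$.

Then $A_n^0=W(Y_n)$, and ties have probability zero by Lemma 5. We have $A_N^t=W(Y_N^t)$. If $1\le n<N$ and $A_{n+1}^t\ge W(Y_{n+1}^t)$, then (9) gives
$$A_n^t\ge1+\beta Z_n+\mathcal KW(Y_n^t+Z_n\pi)\ge W(Y_n^t).$$
The same step at $n=0$, with weight $Z_0+t$, gives $A_0^t\ge W(y)=A_0^0$. So $t=0$ minimizes $A_0^t$ over $t\ge-\zeta(y)$. By Lemma 6, the derivative at $t=0$ is $\beta-q(y)$. This proves (20).

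By the Markov structure of (4), $q_\nu(T_L)=q(Y_\nu)\mathbb 1(T_L>\nu)$. Hence $\mathcal J_L(T_L)\le\beta$, and $Z_\nu(\beta\mathbb 1(T_L>\nu)-q_\nu)=0$ for every $\nu$.

Every rule with $\mathcal J_L(T)\le\beta$ has finite mean, by Lemma 3. So (18) applies to it, with $M=\infty$ and $A_n=W(Y_n)$. Both sums in (18) are non-negative, and both vanish for $T_L$. Thus $\mathbb E[T]\le W(0)=\mathbb E[T_L]$. Equality forces $s_n=0$ for all $n$, and so $T=T_L$ almost surely. ∎

*Proof of Theorem 3:* There are four steps.

*Step 1: finite horizon.* Let $T$ be the minimum of $M$ and an independent geometric time whose survival probability per step is $\beta/2$. Using this rule in (19) gives $D_M(z)\ge\sum_{\nu<M}(\beta/2)^{\nu+1}z_\nu$. So $D_M$ has a minimizer $z^M$ on $\mathbb R_+^M$.

Let $W_n^M$ be the corresponding functions, and let $T^M\le M$ be the corresponding threshold rule. In Steps 1 and 2, the symbols $u_n,q_\nu,R_n,Y_n,A_n$ refer to this solution.

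Apply Lemma 6 with $J=M-1$ and $B_n=1+\beta z_n^M$. Take $B_\nu'=\beta$ and $R'_{\nu+k}=\pi_kL_{\nu+k}^{(k)}$ for $1\le k\le N$, with all other perturbations equal to zero. Ties have probability zero by Lemma 5. So the derivative of $D_M$ at $z^M$ in the $\nu$th coordinate is $\beta u_\nu-\mathbb E[q_\nu]$. By minimality,
$$\mathbb E[q_\nu]\le\beta u_\nu,\qquad z_\nu^M\big(\beta u_\nu-\mathbb E[q_\nu]\big)=0,\qquad\nu<M.\tag{21}$$
In particular, $\mathcal J_P(T^M)\le\beta$.

We also need $u_n>0$ for every $n<M$. Suppose that $u_{n-1}>0=u_n$ for some $n<M$, and recall that $A_n\ge1$.

- If $\mathbb P(\Lambda_1<\eta)>0$ for all $\eta>0$, then (4) shows that $R_n<1$ has positive conditional probability given $\mathcal F_{n-1}$. This is a contradiction.
- If the deadline is fixed and $n\ge N$, then $\mathbb E[q_{n-N}]=0<\beta u_{n-N}$. So $z^M_{n-N}=0$ by (21), and $R_n=0$. For $n<N$, $R_n=0$ by definition. In both cases $u_n=u_{n-1}$, again a contradiction.

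*Step 2: bounds uniform in $n$ and $M$.* Sum (17) from $n$ onward, with all $s_j=0$. By the computation that gives (3), and by (21),
$$\sum_{j>n}\mathbb E[R_j;T^M>j]\ge\sum_{n\le\nu<M}z_\nu^M\,\mathbb E[q_\nu]=\beta\sum_{n\le\nu<M}z_\nu^Mu_\nu .$$
Therefore $a_n\le\sum_{j\ge n}u_j\le Cu_n$, by Lemma 3. In other words,
$$\mathbb E[W_n^M(Y_n)\mid T^M>n]\le C,\qquad n<M.\tag{22}$$
Since $W_n^M\ge\beta z_n^M$, it follows that $z_n^M\le C/\beta$.

It remains to turn the conditional bound (22) into a bound on $W_n^M(0)$. The weights are deterministic, so $R_j$ and the coordinates of $Y_j$ are non-decreasing in $\Lambda_1,\dots,\Lambda_j$. The functions $W_j^M$ are non-increasing. Hence $\mathbb 1(T^M>n)$ is non-increasing in $\Lambda_1,\dots,\Lambda_n$, and (5) gives
$$\mathbb E\big[|Y_n|\ \big|\ T^M>n\big]\le\mathbb E|Y_n|\le\frac C\beta\sum_{j,k\ge1,\ j+k\le N}\pi_{j+k}\le\frac{NC}\beta .$$
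As $W_n^M(0)\le W_n^M(Y_n)+|Y_n|$, we conclude that
$$W_n^M(0)\le C+NC/\beta\qquad\text{for all }n<M.$$

*Step 3: the limit.* By the Arzelà–Ascoli theorem and a diagonal argument, there is a subsequence along which, for every $n$, $z_n^M\to z_n$ and $W_n^M\to W_n\in\mathcal W$ locally uniformly. Dominated convergence gives (10), so the limit is admissible. Let $T_P$ be its threshold rule.

The statistics and thresholds converge pointwise, and the limit has no ties almost surely, by Lemma 5. Hence $\mathbb 1(T^M>n)\to\mathbb 1(T_P>n)$ almost surely, for every $n$. By (1) and dominated convergence, (21) holds for $T_P$ and $(z_n)$, for all $\nu$. Thus $\mathcal J_P(T_P)\le\beta$. Lemma 3 and (18) then give $\mathbb E[T_P]=W_0(0)$.

*Step 4: optimality.* Take any admissible sequence $(\tilde z_n,\tilde W_n)$ and any rule with $\mathcal J_P(T)\le\beta$. The weights are deterministic, so both sums in (18) are non-negative. Hence $\mathbb E[T]\le\tilde W_0(0)$. Together with Step 3, this proves (i) and shows that $T_P$ attains $\Gamma_P(\beta)$.

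If $\mathbb E[T]=\Gamma_P(\beta)=\tilde W_0(0)$, then all $s_n$ vanish. By Lemma 5, $T$ is almost surely the threshold rule of $(\tilde z_n,\tilde W_n)$. This holds for every optimal rule and every minimizer, which proves (ii). ∎

## Appendix D: Proof of Corollary 3

(i) Here $L(\mathbf X_n)=\rho^NL_n^{(N)}$. Put $b'=\rho^Nb$. Suppose that $T$ has the stated form and solves (P1). By (15),
$$\sum_{n\ge N}\rho^{-n}e_n<\infty.\tag{23}$$

We first show that $\mu(A\ne b')>0$. Otherwise $V=(b'-L)^+$ almost everywhere, and so
$$A(x)=c+\rho^{-1}\,\mathbb E\Big[\Big(b'-\rho^N\Lambda_1\prod_{j=2}^N\tfrac gf(x_j)\Big)^+\Big]\quad\text{a.e.}$$
This is a strictly decreasing function of the product, which is non-degenerate because $N\ge2$. So $A$ cannot be constant.

Given $x_2,\dots,x_N$, the variable $L$ charges every open subinterval of $(0,\infty)$, while $A$ is fixed. Hence there are $\delta>0$, $K\ge1$ and a set $D$ with $\mu(D)>0$ on which:

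- $L$ lies strictly between $A$ and $b'$;
- $|L-A|\ge\delta$;
- all $N$ one-step likelihood ratios are at most $K$.

On $D$, the decision of $T$ at a late time is opposite to the one indicated by $A$. So (12) gives $e_n\ge\delta\,\mathbb P(T\ge n,\mathbf X_n\in D)$ for all large $n$.

Let $j=n-2N$. The false alarm constraint gives $u_j\ge(1-\alpha)^{\lceil N/m\rceil}u_{j-N}$. Therefore
$$\mathbb P\Big(\max_{j-N<i\le j}\Lambda_i>K\ \Big|\ T>j\Big)\le\frac{N\,\mathbb P(\Lambda_1>K)}{(1-\alpha)^{\lceil N/m\rceil}}\le\frac12,$$
after enlarging $K$ if necessary. Choose $\eta\in(0,1]$ with $\eta K^{N-1}<b$.

Consider the event on which $T>j$, the $N$ ratios up to time $j$ are at most $K$, the next $N$ ratios are at most $\eta$, and $\mathbf X_n\in D$. On this event, each window that ends at one of the times $j+1,\dots,n-1$ has likelihood ratio at most $\eta K^{N-1}$. So $T\ge n$. It follows that, for large $n$,
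$$e_n\ge\tfrac12\,\delta\,\mathbb P(\Lambda_1\le\eta)^N\mu(D)\,u_n .$$
Since $\sum_n\rho^{-n}u_n=\infty$, this contradicts (23).

(ii) Let $T$ be the rule (2), and let $\beta=\mathbb P_0(L_N^{(N)}<b)$, which equals $q_0$. For $\nu\ge1$,
$$q_\nu\le\mathbb P_\nu\big(L^{(N)}_{\nu+N-1}<b,\ L^{(N)}_{\nu+N}<b\mid\mathcal F_\nu\big)<\beta\quad\text{a.s.}$$
The last inequality is strict because $N\ge2$. Indeed, with positive conditional probability, $\Lambda_{\nu+N-1}$ is large enough to push the first ratio above $b$, and $\Lambda_{\nu+N}$ is small enough to bring the second below $b$. Thus $\mathcal J_P(T)=\mathcal J_L(T)=\beta$.

Suppose that $T$ solves (P2) or (P3). By Corollary 1, it equals $T_L$ or $T_P$ at level $\beta$. Then (18) forces $Z_1=0$ almost surely on $\{T>1\}$. So $R_{N+1}=0$ on $\{T>N\}$, and $\mathbb P(T=N+1)=0$. But the rule (2) stops at time $N+1$ with positive probability. ∎
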